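# Simple Proofs for Contracts with Cooperating Principals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, Pyne and Saxena showed that two identical principals who write a joint contract with their common agent can earn almost $n$ times what they earn separately, where $n$ is the number of actions. We give a simpler proof. A single line verifies every incentive constraint of the joint contract, with no case analysis and no use of the values of the costs.

We also shorten the proofs of the companion results. A debt contract gives $k$ principals all but $O(\sqrt{k})$ of the welfare, which saves a factor of $\sqrt{\log k}$. A direct reduction from Subset Sum shows that the optimal joint contract is NP-hard to compute with only two actions and two outcomes per principal. The algorithm for identical principals needs no permanents. Finally, the two-principal argument extends to multiplicatively nearly separable contracts.

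## 1 Introduction

In the hidden-action model, a principal (she) pays an agent (he) according to a random outcome, because she cannot see the action that produced it. Payments must be non-negative, so the agent usually keeps part of the welfare. With $n$ actions, the principal's share can be as small as about $1/n$ [DRT19].

Bhaskar, Pyne and Saxena [BPS26] ask what changes when several principals hire the same agent for independent tasks and pool their observations. Their headline theorem says that two principals can already close this worst-case gap almost completely. They also study many principals, the computation of optimal joint contracts, and restricted forms of cooperation. This paper gives short, self-contained proofs in their model.

### 1.1 Our Contributions

**The gains from cooperation.** Our main contribution is a simpler proof of the two-principal theorem [BPS26, Theorems 1.3 and 4.1].

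**Theorem 1.1** (Informal; formal version in Theorem 3.1). *There is an instance with $n$ actions in which a lone principal earns about a $1/n$ fraction of the welfare, while two cooperating principals earn almost all of it.*

We keep the instance and the contract of [BPS26]. The work in their proof lies in showing that the agent does not deviate. They substitute the explicit costs and treat the zero-cost pair of actions separately. They bound the remaining pairs using the convexity of $x\mapsto\epsilon^x$ and two further estimates that hold for small $\epsilon$.

We replace all of this with one observation. An agent who deviates on one task is paid at most a $2\epsilon$ fraction of the *other* task's expected reward, yet he bears that task's whole cost. He therefore keeps at most a $2\epsilon$ fraction of its welfare, and the principals can afford to leave him that much. This argument works for arbitrary costs and any number of outcomes.

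For many principals, we strengthen [BPS26, Theorem 1.4].

**Theorem 1.2** (Informal; formal version in Theorem 3.3). *Any $k$ principals with bounded rewards, identical or not, can earn their total welfare minus $O(\sqrt{k})$.*

The earlier proof tests the frequency of every outcome using Hoeffding's inequality, and loses $O(\sqrt{k\log k})$. Ours uses only the variance of the total reward.

**The complexity of cooperation.** The next theorem recovers [BPS26, Theorem 1.1] and strengthens [BPS26, Theorem 1.2].

**Theorem 1.3** (Informal; formal version in Theorems 4.1 and 4.2). *For $k$ identical instances with boundedly many actions and outcomes, an optimal contract can be found in polynomial time. For non-identical instances, the problem is NP-hard even with two actions and two outcomes each.*

The algorithm uses the same symmetry as [BPS26], but multiplies polynomials where they compute permanents of low-rank matrices. The reduction is different from theirs. They start from Subset Product, use three actions and three outcomes, and need a concavity estimate and rational approximations of logarithms. Ours uses integers and the probabilities $0$, $1/2$ and $1$.

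**The power of minimal cooperation.** We also recover the multiplicative half of [BPS26, Theorem 1.5]. We do not revisit the additive half.

**Theorem 1.4** (Informal; formal version in Theorem 5.1). *For any $\gamma>1$ and all large $n$, the gain in Theorem 1.1 is achieved by a contract within a factor $\gamma$ of a separable one.*

### 1.2 Related Work

**Welfare versus utility.** The instance in Theorem 1.1 is a variant of the equal-revenue instance of Dütting, Roughgarden and Talgam-Cohen [DRT19]. Our bound for a lone principal is the usual comparison of adjacent actions, as in [DRT19, BPS26]. Balmaceda, Balseiro, Correa and Stier-Moses [BBCS16] earlier bounded the welfare loss from limited liability in terms of the number of actions.

**Multitask contracts.** Laux [Lau01] showed that, for identical binary tasks, paying only when all tasks succeed lowers the agent's rent, and that the payment approaches the first-best cost as the number of tasks grows. His insight that the rent from one task can pay for effort on another underlies our reduction.

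Saig, Talgam-Cohen and Tolkowsky [STT26] study bundles of binary tasks algorithmically, in a model with no rewards where effort is required on every task. They prove that minimizing the largest payment is NP-hard, by a reduction from Subset Sum that also encodes items as task costs. Our objective is different, and our hardness comes from choosing which tasks to incentivize.

**Debt and diversification.** The contract behind Theorem 1.2 is the classical debt contract; see Innes [Inn90]. The idea that pooling independent risks makes debt nearly safe is due to Diamond [Dia84]. Armstrong [Arm99] uses a similar variance argument to price large bundles.

## 2 Model and Preliminaries

An instance $\mathcal I$ has $n$ actions and $m$ outcomes. Action $a$ costs the agent $c_a\ge0$ and produces outcome $o$ with probability $p_a(o)$. Some action has cost $0$. Outcome $o$ gives the principal a reward $r_o\ge0$. We write $R_a=\mathbb E_a[r]$ for the expected reward of $a$, call $R_a-c_a$ its *welfare*, and let $\mathsf{SW}(\mathcal I)$ be the largest welfare of any action.

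**Contracts.** A contract assigns a payment $t_o\ge 0$ to each outcome. Under action $a$, the agent gets $\mathbb E_a[t]-c_a$ and the principal gets $R_a-\mathbb E_a[t]$. These two utilities add up to the welfare of $a$.

**Behavior of the parties.** A *best response* is an action that maximizes the agent's utility. The agent takes a best response, breaking ties in the principal's favor. So, to bound her utility from below, we may evaluate it at any best response. Her largest utility over all contracts is $\mathsf{OPT}(\mathcal I)$. The free action guarantees the agent at least $0$, so the principal never gets more than the welfare of the action he takes.

### 2.1 Joint Instances

In $\mathcal I_1\otimes\dots\otimes\mathcal I_k$, the agent picks a tuple $A=(a_1,\dots,a_k)$ with one action per instance. The coordinates of the joint outcome $O=(o_1,\dots,o_k)$ are then drawn independently. Costs and rewards add across instances, and hence so does $\mathsf{SW}$. A joint contract is any non-negative function of $O$, and $\mathsf{OPT}$ refers to the principals' total utility.

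### 2.2 Nearly Separable Contracts

A joint contract $s$ is *separable* if $s_O=\sum_i s_{i,o_i}$ for some individual contracts $s_i$. For $\gamma\ge1$, a joint contract $t$ is *$\gamma$-multiplicatively separable* if some separable $s$ satisfies $s_O/\gamma\le t_O\le\gamma s_O$ for all $O$.

## 3 The Gains from Cooperation

### 3.1 Two Principals Close the Worst-Case Gap

**Theorem 3.1.** *For every $n>1$ and $\epsilon\in(0,1/2]$, there is an instance $\mathcal I$ with $n$ actions and two outcomes such that*
$$
\mathsf{OPT}(\mathcal I\otimes\mathcal I)\ge 2(1-\epsilon)\,\mathsf{SW}(\mathcal I)
\qquad\text{and}\qquad
\mathsf{SW}(\mathcal I)\ge n(1-\epsilon)\,\mathsf{OPT}(\mathcal I)>0 .
$$

The first inequality needs only a gap between expected rewards.

**Lemma 3.2.** *Let $\epsilon\in(0,1/2]$. Suppose that action $n$ maximizes welfare in $\mathcal I$, that $R_n=1$, and that $R_b\le\epsilon$ for all $b\ne n$. Then $\mathsf{OPT}(\mathcal I\otimes\mathcal I)\ge2(1-\epsilon)\,\mathsf{SW}(\mathcal I)$.*

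*Proof.* Let $W=\mathsf{SW}(\mathcal I)\in[0,1]$ and $h=2-2(1-\epsilon)W\in[0,2]$. Pay $h\,r_o r_{o'}$ on the outcome $(o,o')$. By independence, the expected payment under $(a,b)$ is $hR_aR_b$.

Under $(n,n)$, the principals get $2-h=2(1-\epsilon)W$, and the agent gets the remaining welfare $2\epsilon W$. In any other pair $(a,b)$, we may assume by symmetry that $b\neq n$. The agent then gets
$$
hR_aR_b-c_a-c_b\;\le\;2\epsilon R_a-c_a\;\le\;2\epsilon\,(R_a-c_a)\;\le\;2\epsilon W .
$$
So $(n,n)$ is a best response. ∎

*Proof of Theorem 3.1.* Let $\delta=\epsilon^{n-1}$. The outcomes are failure, with reward $0$, and success, with reward $1$. Action $a\in[n]$ has success probability and cost
$$
R_a=\epsilon^{\,n-a},\qquad c_a=R_a-a\delta .
$$
We have $c_1=0$, and $c_a\ge0$ because $R_a/\delta\ge2^{a-1}\ge a$. Action $a$ has welfare $a\delta$, so $\mathsf{SW}(\mathcal I)=n\delta$ is attained by action $n$. Lemma 3.2 gives the first inequality.

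Now let a lone principal pay $t_0$ on failure and $t_1$ on success. Her utility under action $a$ is $u_a=R_a(1-t_1+t_0)-t_0$. If the agent takes action $1$, she gets at most $R_1=\delta$. Suppose he takes $a>1$. Since $R_{a-1}=\epsilon R_a$ and $t_0\ge0$, we have $u_{a-1}\le\epsilon u_a$. Since he does not prefer $a-1$,
$$
a\delta-u_a\;\ge\;(a-1)\delta-u_{a-1}\;\ge\;(a-1)\delta-\epsilon u_a ,
$$
that is, $(1-\epsilon)u_a\le\delta$. Hence $(1-\epsilon)\,\mathsf{OPT}(\mathcal I)\le\delta=\mathsf{SW}(\mathcal I)/n$. Finally, the zero contract earns at least $\delta>0$. ∎

**Remark.** In this instance, the joint contract pays only when both tasks succeed, so it is monotone. The factor $n$ cannot be improved, because every instance satisfies $\mathsf{SW}(\mathcal I)\le n\cdot\mathsf{OPT}(\mathcal I)$, a bound implicit in [DRT19]. None of our proofs uses that bound.

### 3.2 Many Principals Extract Almost All the Welfare

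Here the principals keep the total reward up to a threshold and hand the excess to the agent. We write $x^+=\max\{x,0\}$.

**Theorem 3.3.** *If all rewards in $\mathcal I_1,\dots,\mathcal I_k$ lie in $[0,H]$, then*
$$
\mathsf{OPT}(\mathcal I_1\otimes\dots\otimes\mathcal I_k)\ \ge\ \sum_{i=1}^k\mathsf{SW}(\mathcal I_i)-\frac{H\sqrt k}{2}.
$$

*Proof.* Let $W=\sum_i\mathsf{SW}(\mathcal I_i)$ and $s=H\sqrt k/4$, and let $X$ be the total reward. Under any joint action $A$, its mean is $R_A$ and its variance is at most $kH^2/4$. By Cauchy–Schwarz,
$$
\mathbb E_A[(X-R_A)^+]=\mathbb E_A[(R_A-X)^+]=\tfrac12\,\mathbb E_A|X-R_A|\le s. \tag{1}
$$

Fix any real $D<W-s$ and pay $(X-D)^+$. A welfare-maximizing action gives the agent at least $W-D>s$. By (1), an action with $R_A\le D$ gives him at most $s$. So the action $A$ he takes has $R_A>D$. By (1) again, the principals get
$$
\mathbb E_A[\min\{X,D\}]=D-\mathbb E_A[(D-X)^+]\ge D-s .
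$$
Letting $D$ tend to $W-s$ completes the proof. ∎

For $k$ copies of a fixed instance $\mathcal I$, this gives $\mathsf{OPT}(\otimes^k\mathcal I)\ge k\cdot\mathsf{SW}(\mathcal I)\cdot\bigl(1-O(1/\sqrt k)\bigr)$. The case $\mathsf{SW}(\mathcal I)=0$ is trivial.

## 4 The Complexity of Cooperation

We use two standard results. Rational linear programs can be solved in time polynomial in their bit length [Kha79]. Subset Sum is NP-hard [Kar72]; it asks whether some subset of given positive integers adds up to a given positive target.

### 4.1 An Algorithm for Identical Instances

Given a joint action $A$, associate with each joint outcome $O$ the monomial $z^O=\prod_i z_{a_i,o_i}$ in $nm$ variables. A contract is *succinct* with respect to $A$ if $t_O$ depends only on $z^O$. This agrees with the definition in [BPS26], since the exponents of $z^O$ form their outcome-count matrix.

**Theorem 4.1.** *Let $\mathcal I$ have $n$ actions, $m$ outcomes and bit length $L$, and let $k\ge2$. A succinct optimal contract for $\otimes^k\mathcal I$ can be found in time $k^{O(nm+n^2)}\operatorname{poly}(L)$.*

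*Proof.* The cheapest contract to which $A$ is a best response solves the linear program
$$
\min_{t\ge0}\ \mathbb E_A[t]\qquad\text{subject to}\qquad \mathbb E_A[t]-c_A\ge\mathbb E_B[t]-c_B\quad\text{for all }B .
$$
The principals are interchangeable. It therefore suffices to solve this program for the at most $(k+1)^n$ sorted tuples $A$, and to keep the feasible one that maximizes $R_A-\mathbb E_A[t]$.

The program is invariant under the permutations of the principals that fix $A$. Averaging an optimal solution over this group gives an invariant optimal solution. That solution is succinct, because outcomes with the same monomial differ by such a permutation.

For succinct $t$, we obtain $\mathbb E_B[t]$ by replacing each monomial with its payment in
$$
G_B=\sum_O p_B(O)\,z^O=\prod_{i=1}^k\ \sum_{o=1}^m p_{b_i}(o)\,z_{a_i,o}.
$$
Both $G_B$ and $c_B$ depend only on the $n^2$ counts $|\{i:(a_i,b_i)=(a,b)\}|$. The program over succinct contracts thus has at most $(k+1)^{nm}$ variables and $(k+1)^{n^2}$ distinct incentive constraints.

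To write it down, enumerate the possible counts and expand each $G_B$ one factor at a time. Every partial product has at most $(k+1)^{nm}$ terms. Its coefficients lie in $[0,1]$ and have denominators dividing $d^k$, where $d\le2^L$ is a common denominator of the probabilities in $\mathcal I$. So they have $O(kL)$ bits, and the time bound follows. ∎

### 4.2 Hardness for Non-Identical Instances

In our reduction, one task forces the principals to leave the agent a rent. The other tasks lose money on their own, but are free as long as this rent covers their cost. The principals do best by using up the rent exactly.

**Theorem 4.2.** *Given a joint instance $\hat{\mathcal I}$ and a number $Q$, deciding whether $\mathsf{OPT}(\hat{\mathcal I})\ge Q$ is NP-hard. This holds even if every individual instance has two actions and two outcomes, and some optimal contract pays on only one joint outcome.*

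*Proof.* Take a Subset Sum instance $x_1,\dots,x_k$ with target $T$, and write $x(S)=\sum_{i\in S}x_i$. For each of the principals $0,1,\dots,k$, the agent either works or shirks, and the task either succeeds or fails. Working always succeeds, shirking costs nothing, and failure has reward $0$. The other parameters are as follows.

| Principal | Reward for success | Cost of working | Success probability when shirking |
|---|---|---|---|
| $0$ | $10T$ | $2T$ | $1/2$ |
| $i\in[k]$ | $x_i$ | $2x_i$ | $0$ |

For $S\subseteq[k]$, let $A_S$ be the action of working exactly on $S\cup\{0\}$, and let $A'_S$ be that of working exactly on $S$. The action $A_S$ produces a fixed outcome $O_S$.

Suppose $A_S$ is a best response to a contract that pays $\tau$ on $O_S$. The agent's utility is non-negative, so $\tau\ge2T+2x(S)$. Switching to $A'_S$ saves him $2T$ and loses him at most $\tau/2$, so $\tau\ge4T$.

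Conversely, pay $\max\{4T,\,2T+2x(S)\}$ on $O_S$ and nothing elsewhere. Only $A_S$ and $A'_S$ can produce $O_S$, so the same two comparisons show that $A_S$ is a best response. The most the principals can get from $A_S$ is therefore
$$
10T+x(S)-\max\{4T,\,2T+2x(S)\}=7T-|x(S)-T| .
$$

For $S=\emptyset$ this equals $6T$, whereas every $A'_S$ has welfare at most $5T$. Hence
$$
\mathsf{OPT}(\hat{\mathcal I})=7T-\min_S|x(S)-T|,
$$
and a contract that pays on one outcome attains it. Taking $Q=7T$ completes the reduction. ∎

Duplicating an action and adding an outcome of probability zero gives exactly three actions and three outcomes, as in [BPS26].

## 5 The Power of Minimal Cooperation

We now mix the contract of Lemma 3.2 with a separable one. A deviating agent then does no better than under a linear contract that leaves the principal a constant share of the reward. Such a contract is worth little to him precisely because $\mathsf{OPT}(\mathcal I)$ is small.

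**Theorem 5.1.** *For every $\gamma>1$ and $\epsilon\in(0,1/4)$, there is $n_0$ such that the following holds for all $n\ge n_0$. For some instance $\mathcal I$ with $n$ actions, a $\gamma$-multiplicatively separable contract for $\mathcal I\otimes\mathcal I$ gives the principals at least $2n(1-\epsilon)^2\,\mathsf{OPT}(\mathcal I)>0$.*

*Proof.* Take $\mathcal I$ from Theorem 3.1, and $W$ and $h$ from the proof of Lemma 3.2. Let $\theta=1/\gamma$ and $\alpha=(1+\theta)/2<1$. On the outcome $(o,o')$, pay
$$
\theta h\cdot\frac{r_o+r_{o'}}2+(1-\theta)\,h\,r_or_{o'} .
$$
For zero, one and two successes, the payment is $0$, $h/(2\gamma)$ and $h$ respectively. So the contract is within a factor $\gamma$ of the separable contract $h(r_o+r_{o'})/2$.

Under $(n,n)$, the agent again gets $2\epsilon W$, and the principals get $2(1-\epsilon)W\ge2n(1-\epsilon)^2\,\mathsf{OPT}(\mathcal I)$. It remains to show that $(n,n)$ is a best response.

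Consider another pair $(a,b)$, where by symmetry $b\ne n$. Since $h\le 2$ and $R_b\le 1/4$, its expected payment is at most
$$
\theta(R_a+R_b)+\frac{1-\theta}{2}\,R_a\;\le\;\alpha(R_a+R_b).
$$
The agent thus gets at most $2(\alpha R_e-c_e)\le 2R_e$, where $e$ is a best response to the contract $\alpha r$ in $\mathcal I$. That contract earns a lone principal at least $(1-\alpha)R_e$, so
$$
R_e\le\frac{\mathsf{OPT}(\mathcal I)}{1-\alpha}\le\frac{W}{n(1-\epsilon)(1-\alpha)}\le\epsilon W
$$
whenever $n\ge n_0=\bigl\lceil 1/\bigl(\epsilon(1-\epsilon)(1-\alpha)\bigr)\bigr\rceil$. ∎

### AI disclosure

This paper, including its proofs, was written by an AI system (Claude).
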